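\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mQ}{{\mathcal Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ran}{\mathsf{R}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\sett}[2]{\{#1\,;\,#2\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
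\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pd}{\partial}
\newcommand{\oA}{{\overline A}}
\newcommand{\uA}{{\underline A}}

\title[Solvability by local approximation]
{Solvability of elliptic systems through approximation by local solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, Axelsson and McIntosh proved that $L_2$ well posedness of the
Dirichlet, Neumann and regularity problems for elliptic systems with
transversally independent coefficients is an open condition, satisfied by
Hermitean, block and constant coefficients. We give a short proof of their
theorem, including the underlying quadratic estimate, which contains the Kato
square root estimate. The proof rests on orthogonal projections onto spaces of
piecewise solutions. It needs no off-diagonal bounds, principal part
approximation, sectorial decomposition or stopping time construction.
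\end{abstract}
\maketitle

\section{Introduction}

The setting is most easily described for a single equation
\begin{equation}\label{eq:second}
  \divv_{t,x}A(x)\nabla_{t,x}U(t,x)=0,\qquad t>0,\ x\in\R^n,
\end{equation}
whose coefficients are bounded, measurable, complex and strictly accretive, and
do not depend on $t$. Three boundary value problems (BVPs) are attached to it,
according to which quantity is prescribed in $L_2(\R^n)$ at $t=0$.
\begin{itemize}
\item In the Dirichlet problem (Dir-$A$) it is $U$.
\item In the Neumann problem (Neu-$A$) it is the conormal derivative of $U$.
\item In the regularity problem (Reg-$A$) it is $\nabla_xU$.
\end{itemize}

For real symmetric $A$, the first problem was solved by Jerison and
Kenig~\cite{JK} and the other two by Kenig and Pipher~\cite{KP}. Without
symmetry, solvability can fail, as Kenig, Koch, Pipher and Toro~\cite{KKPT}
showed. Complex perturbations of special coefficients were studied by Fabes,
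Jerison and Kenig~\cite{FJK}, by Alfonseca, Auscher, Axelsson, Hofmann and
Kim~\cite{AAAHK}, and by Auscher, Axelsson and Hofmann~\cite{AAH}. The general
result is due to Auscher, Axelsson and McIntosh~\cite{AAM}, and holds for
systems: the coefficients for which any one of the BVPs is well posed form an
open set, containing the Hermitean, block and constant matrices. The purpose of
this paper is to give a simpler proof of that result, which is
Theorem~\ref{thm:main} below.

The difficulty lies in a quadratic estimate for a first order operator $DB$
associated with the equation. It cannot be sidestepped, since the block case of
the theorem is equivalent to the Kato square root estimate
\cite[Remark 2.5.6]{Kenig}, obtained by Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian~\cite{AHLMcT}, and in \cite{AHMcT} for systems. In \cite{AAM} the
quadratic estimate is quoted from Axelsson, Keith and McIntosh~\cite{AKMc}. The
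simplest earlier proof known to us is that of \cite{elAAM}. There one proves
off-diagonal bounds for the resolvents, uses them to define a principal part,
and compares the operator with its principal part by Littlewood--Paley theory.
A Carleson condition for the principal part is then obtained from test
functions depending on a small parameter, a decomposition of a matrix space
into sectors, a stopping time with two stopping rules, and an absorption
argument. The recent second order treatments \cite{ISem,BHSTW} of the Kato
problem also pass through a principal part and a local $T(b)$ argument.

Our method dispenses with all of these steps. It starts from the fact that a
solution in a cube is a solution in every subcube. The gradients of functions
which solve the equation piecewise on the dyadic cubes of generation $k$
therefore form a closed subspace of $L_2$ which increases with $k$. The
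\emph{orthogonal} projections onto these subspaces have orthogonal increments,
however far the coefficients are from being self-adjoint, and the only Carleson
condition we need is Bessel's inequality for these increments
(Lemma~\ref{lem:mart}). It follows that every $H^1$ function is close to a
solution in each cube, with square summable errors. Patching the solutions by a
partition of unity gives the quadratic estimate. Resolvents enter only in this
last step, and only through their $L_2$ norms.

Several ingredients have precedents. When $n=1$, the approximations in
Lemma~\ref{lem:mart} reduce to the adapted martingale of Coifman, Jones and
Semmes~\cite{CJS}. The hypothesis of that lemma, a test function for each cube,
is of the kind used by Christ~\cite{Ch} and by Auscher and
Tchamitchian~\cite{AT}. Optimizing a quadratic functional over the solutions in
a cube, and exploiting its monotonicity under subdivision, is an idea from
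quantitative homogenization, as is the multiscale Poincar\'e inequality behind
(\ref{eq:multiscale}); see Armstrong and Smart~\cite{AS} and Armstrong, Kuusi
and Mourrat~\cite{ArKM}. Our approximation theorem is an analogue of
Dorronsoro's theorem~\cite{Do} on affine approximation. A version of the latter
with harmonic approximants, which are also patched by a partition of unity,
appears in the work of Hyde~\cite{Hy} on metric measure spaces.

In passing from the quadratic estimate to the BVPs we follow \cite{AAH,AAM}, to
which the first order reduction and the reflection and Rellich arguments of
Section~\ref{sec:bvp} are due. We prove all that is needed from there. For
constant coefficients, direct estimates replace a compactness argument and a
duality theorem. Apart from textbook analysis, the one result we quote is
McIntosh's abstract theorem that quadratic estimates imply a bounded functional
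calculus, on which \cite{AAM} relies as well. The further results of \cite{AAM},
on maximal functions, variational solutions and differential forms, are not
part of Theorem~\ref{thm:main} and are not discussed here.

\section{Notation and results}\label{sec:results}

Fix $n,m\ge1$ and put $L_2:=L_2(\R^n;\C^{(1+n)m})$. A vector
$f\in\C^{(1+n)m}$ has a normal part $f_\no\in\C^m$ and a tangential part
$f_\ta\in\C^{nm}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for square integral
norms and inner products over $\R^n$, and add a subscript when integrating over
a subset. The mean of $f$ over a cube $Q$ is $\av f_Q$. Differential operators
without subscript act in $x$, in the sense of distributions. Let
$$
  \mH:=\sett{f\in L_2}{\curl f_\ta=0},
$$
and let $\mA$ be the set of $A\in L_\infty(\R^n;\mL(\C^{(1+n)m}))$ for which
there is $\kappa>0$ with
\begin{equation}\label{eq:accr}
  \re(Af,f)\ge\kappa\|f\|^2,\qquad f\in\mH.
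\end{equation}
This set is open and convex. From now on (\ref{eq:second}) is a system for a
$\C^m$-valued function $U$, with $A\in\mA$. In terms of $F=\nabla_{t,x}U$ it
reads
\begin{equation}\label{eq:first}
  \pd_t(AF)_\no=-\divv(AF)_\ta,\qquad \pd_tF_\ta=\nabla F_\no,\qquad
  \curl F_\ta=0.
\end{equation}
The following notions of well posedness are those of \cite{AAM}. All limits are
in $L_2$ norm.

\begin{defn}\label{defn:wp}
A \emph{solution field} is a function $F\in C^1(\R_+;L_2)$ satisfying
(\ref{eq:first}), such that $F_t\to0$ as $t\to\infty$ and $F_t$ has a limit
$F_{0+}$ as $t\to0$. A \emph{Dirichlet solution} is a function
$U\in C^1(\R_+;L_2(\R^n;\C^m))$ with $\nabla_{t,x}U\in C^0(\R_+;L_2)$, such that
$U_t\to0$ and $\nabla_{t,x}U_t\to0$ as $t\to\infty$, $U_t$ has a limit $U_{0+}$
as $t\to0$, $\int_{t_0}^{t_1}\nabla U_s\,ds$ converges as
$(t_0,t_1)\to(0,\infty)$, and
\begin{equation}\label{eq:weak}
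  \int_t^\infty((A\nabla_{s,x}U_s)_\ta,\nabla v)\,ds
  =-((A\nabla_{t,x}U_t)_\no,v)
\end{equation}
for all $t>0$ and $v\in C_0^\infty(\R^n;\C^m)$.
\begin{itemize}
\item[(i)] (Neu-$A$) is \emph{well posed} if each element of $L_2(\R^n;\C^m)$
equals $-(AF_{0+})_\no$ for exactly one solution field $F$.
\item[(ii)] (Reg-$A$) is \emph{well posed} if each gradient, that is each curl
free field, in $L_2(\R^n;\C^{nm})$ equals $(F_{0+})_\ta$ for exactly one
solution field $F$.
\item[(iii)] (Dir-$A$) is \emph{well posed} if each element of
$L_2(\R^n;\C^m)$ equals $U_{0+}$ for exactly one Dirichlet solution $U$.
\end{itemize}
We denote by $WP(X)$ the set of $A\in\mA$ for which ($X$-$A$) is well posed.
\end{defn}

The main theorem, proved in Section~\ref{sec:bvp}, is \cite[Theorem 2.2]{AAM}.

\begin{thm}\label{thm:main}
Let $X$ be Dir, Neu or Reg. Then $WP(X)$ is open in
$L_\infty(\R^n;\mL(\C^{(1+n)m}))$, and it contains every $A\in\mA$ which is
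\begin{itemize}
\item[{\rm (i)}] Hermitean, $A(x)=A(x)^*$, or
\item[{\rm (ii)}] of block form, $A_{\no\ta}=0$ and $A_{\ta\no}=0$, or
\item[{\rm (iii)}] constant.
\end{itemize}
\end{thm}

The two estimates behind it concern the operator
$$
  D:=\begin{bmatrix}0&\divv\\-\nabla&0\end{bmatrix},\qquad
  \dom(D):=\sett{u\in L_2}{Du\in L_2}.
$$
Let $P$ be the orthogonal projection of $L_2$ onto $\mH$. The symbol of $D$ is
Hermitean, and its square is $|\xi|^2$ times the symbol of $P$. Hence $D$ is
self-adjoint, its null space is $\mH^\perp$, its range $\ran(D)$ is dense in
$\mH$, and
\begin{equation}\label{eq:coercive}
  Pu\in H^1,\qquad DPu=Du,\qquad \|\nabla Pu\|=\|Du\|
  \qquad\text{for } u\in\dom(D).
\end{equation}
For a smooth real function $\eta$ we have $D(\eta h)=\eta Dh+\eta'h$, where the
matrix $\eta'$ depends linearly on $\nabla\eta$ and has norm $|\nabla\eta|$.

Let $B\in\mA$, with accretivity constant $\kappa$ and $\|B\|_\infty\le\Lambda$.
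Constants implicit in $\lesssim$ depend only on $n,m,\kappa,\Lambda$. By a
\emph{local solution} in an open set $\Omega\subset\R^n$ we mean a function
$h\in H^1(\Omega;\C^{(1+n)m})$ such that $DBDh=0$ in $\Omega$. We use the
overlapping open cubes
$$
  \mQ_k:=\sett{2^{-k}(j+(0,3)^n)}{j\in\Z^n},\qquad k\in\Z.
$$
The key result, proved in Section~\ref{sec:approx}, is the following.

\begin{thm}\label{thm:approx}
For each $u\in H^1(\R^n;\C^{(1+n)m})$ there are local solutions $h_Q$ in the
cubes $Q\in\bigcup_k\mQ_k$ such that
$$
  \sup_{k\in\Z}\sum_{Q\in\mQ_k}\|\nabla h_Q\|_Q^2
  +\sum_{k\in\Z}4^k\sum_{Q\in\mQ_k}\|u-h_Q\|_Q^2\lesssim\|\nabla u\|^2.
$$
\end{thm}

From it we derive in Section~\ref{sec:hardy} the quadratic estimate of
\cite{AKMc}. Let $T=T_B$ be the operator $DB$ in $\mH$, with domain
$\sett{f\in\mH}{Bf\in\dom(D)}$.

\begin{thm}\label{thm:quadratic}
The operators $\Theta_t:=tT(I+t^2T^2)^{-1}$ satisfy
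$$
  \int_0^\infty\|\Theta_tf\|^2\,\frac{dt}t\lesssim\|f\|^2,\qquad f\in\mH.
$$
\end{thm}

\section{Approximation by local solutions}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}. We first separate the cubes
into $3^n$ dyadic grids, as in the three lattice theorem of \cite{LN}. Fix
$a\in\{0,1,2\}^n$, and let $\mD_k$ consist of the cubes $2^{-k}(j+(0,3)^n)$ with
$j\equiv(-1)^ka$ modulo $3$. They tile $\R^n$ up to a null set. Bisecting such a
cube gives the cubes of $\mQ_{k+1}$ with indices $2j+3\epsilon\equiv-j$,
$\epsilon\in\{0,1\}^n$, and these belong to $\mD_{k+1}$. Thus
$\mD:=\bigcup_k\mD_k$ is a dyadic grid. Each cube of $\mQ_k$ occurs for exactly
one $a$, so it is enough to prove the theorem with $\mD_k$ in place of $\mQ_k$.

Write $\bE_kG:=\sum_{Q\in\mD_k}\av G_Q1_Q$. We recall the dyadic Carleson
embedding: if $a_Q\ge0$ and $\sum_{Q\in\mD,\,Q\subset R}a_Q\le C|R|$ for all
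$R\in\mD$, then
\begin{equation}\label{eq:carleson}
  \sum_{Q\in\mD}a_Q|\av G_Q|^2\le4C\|G\|^2.
\end{equation}
Indeed, on grouping the cubes with $|\av G_Q|>\lambda$ under the maximal ones,
we see that their $a_Q$ sum to at most $C|\{\sup_k|\bE_kG|>\lambda\}|$. Now
integrate against $2\lambda\,d\lambda$ and use Doob's maximal inequality.

The next lemma is the heart of the proof. It involves no differential equation.

\begin{lem}\label{lem:mart}
Let $S(Q)\subset L_2(Q;\C^d)$, $Q\in\mD$, be closed subspaces such that
\begin{itemize}
\item[{\rm (a)}] if $g\in S(Q)$ and $R\in\mD$ is contained in $Q$, then
$g|_R\in S(R)$;
\item[{\rm (b)}] for each $w\in\C^d$ there is $g\in S(Q)$ with $\av g_Q=w$ and
$\|g\|_Q\le M|Q|^{1/2}|w|$.
\end{itemize}
Then for each $G\in L_2(\R^n;\C^d)$ there are functions $G_k$, $k\in\Z$, with
$G_k|_Q\in S(Q)$ for all $Q\in\mD_k$, such that
$$
  \bE_kG_k=\bE_kG,\qquad \|G_k\|\le M^2\|G\|,\qquad
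  \sum_{k\in\Z}\|G_{k+1}-G_k\|^2\le18dM^4\|G\|^2.
$$
\end{lem}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection of $L_2(\R^n;\C^d)$ onto
$S_k:=\bigoplus_{Q\in\mD_k}S(Q)$. It acts separately in each cube of $\mD_k$. By
(a) we have $S_k\subset S_{k+1}$, so the $\Pi_{k+1}-\Pi_k$ are orthogonal
projections with mutually orthogonal ranges. With $w_1,\dots,w_d$ an orthonormal
basis of $\C^d$, put
$$
  a_Q:=\sum_{i=1}^d\|(\Pi_{k+1}-\Pi_k)(w_i1_Q)\|^2,\qquad Q\in\mD_k.
$$
For $R\in\mD_j$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
  \sum_{Q\subset R}a_Q
  =\sum_{i=1}^d\sum_{k\ge j}\|(\Pi_{k+1}-\Pi_k)(w_i1_R)\|^2\le d|R|.
\end{equation}

For $Q\in\mD_k$, define a matrix by $V_Qw:=\av{\Pi_k(w1_Q)}_Q$. If $g$ is as in
(b), then
$$
  |Q||w|^2=(g,\Pi_k(w1_Q))_Q\le M|Q|^{1/2}|w|\,\|\Pi_k(w1_Q)\|.
$$
Hence $(V_Qw,w)=|Q|^{-1}\|\Pi_k(w1_Q)\|^2\ge M^{-2}|w|^2$, and so
$|V_Q^{-1}|\le M^2$. Define
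$$
  c_k:=\sum_{Q\in\mD_k}V_Q^{-1}\av G_Q1_Q,\qquad G_k:=\Pi_kc_k,\qquad
  e_k:=(\Pi_{k+1}-\Pi_k)c_k.
$$
Then $\bE_kG_k=\bE_kG$ and $\|G_k\|\le\|c_k\|\le M^2\|G\|$. By the
Cauchy--Schwarz inequality, (\ref{eq:carleson}) and (\ref{eq:bessel}),
\begin{equation}\label{eq:ek}
  \sum_k\|e_k\|^2\le M^4\sum_{Q\in\mD}a_Q|\av G_Q|^2\le4dM^4\|G\|^2.
\end{equation}

The difference $\delta_k:=G_{k+1}-G_k$ belongs to $S_{k+1}$, and it has mean
zero on each cube of $\mD_k$, where $c_k$ is constant. Therefore
$$
  (\delta_k,G_k+e_k)=(\delta_k,\Pi_{k+1}c_k)=(\delta_k,c_k)=0,
$$
and consequently
$$
  \|G_{k+1}\|^2-\|G_k\|^2=\|\delta_k\|^2-2\re(\delta_k,e_k)
  \ge\tfrac12\|\delta_k\|^2-2\|e_k\|^2.
$$
Summed over any finite interval of $k$, the left side telescopes to at most
$M^4\|G\|^2$. With (\ref{eq:ek}) this yields
$\sum_k\|\delta_k\|^2\le(2+16d)M^4\|G\|^2$.
\end{proof}

\begin{lem}\label{lem:means}
The spaces $S(Q):=\sett{\nabla h}{h\text{ is a local solution in }Q}$ satisfy
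the hypotheses of Lemma~\ref{lem:mart}, with $d=n(1+n)m$ and $M\lesssim1$.
\end{lem}

\begin{proof}
They are closed by Poincar\'e's inequality, and (a) is clear. For (b), let
$\ell$ be the linear function with $\nabla\ell=w$, and let $\mH_Q\subset\mH$ be
the closure of $DC_0^\infty(Q;\C^{(1+n)m})$. As $B$ is strictly accretive on
$\mH_Q$, the Lax--Milgram theorem gives $p\in\mH_Q$ with
$$
  (B(D\ell+p),q)_Q=0\quad\text{for all }q\in\mH_Q,\qquad
  \|p\|\lesssim|Q|^{1/2}|w|.
$$
Choose $\varphi_j\in C_0^\infty(Q;\C^{(1+n)m})$ with $D\varphi_j\to p$. By
(\ref{eq:coercive}) and Poincar\'e's inequality,
$P\varphi_j-\av{P\varphi_j}_Q$ converges in $H^1(Q)$ to a function $\phi$ with
$D\phi=p$ in $Q$ and $\|\nabla\phi\|_Q\le\|p\|$. The linear function
$\tilde\ell$ with gradient $\av{\nabla\phi}_Q$ satisfies
$D\tilde\ell=\av{D\phi}_Q=\lim_j\av{D\varphi_j}_Q=0$. So
$h:=\ell+\phi-\tilde\ell$ has $Dh=D\ell+p$ and is a local solution in $Q$. Its
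gradient $w+\nabla\phi-\av{\nabla\phi}_Q$ has the required mean and norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply the two lemmas to $G:=\nabla u$, and write $\delta_j=G_{j+1}-G_j$ as
before. For $Q\in\mD_k$, let $h_Q$ be the local solution with
$\nabla h_Q=G_k|_Q$ and $\av{h_Q}_Q=\av u_Q$. Then
$\sum_{Q\in\mD_k}\|\nabla h_Q\|_Q^2=\|G_k\|^2\lesssim\|\nabla u\|^2$.

Fix $Q\in\mD_k$ and expand $v:=u-h_Q$ in its cosine series $\sum_iv_i$ on $Q$.
Here $-\Delta v_i=\lambda_iv_i$ with Neumann boundary conditions, and
$\lambda_i>0$ because $\av v_Q=0$. The gradients of the $v_i$ are mutually
orthogonal with norms $\lambda_i^{1/2}\|v_i\|_Q$, and their Hessians are
mutually orthogonal with norms $\lambda_i\|v_i\|_Q$. Thus
$\Phi:=\sum_i\lambda_i^{-1}\nabla v_i$ belongs to $H^1(Q)$, and
$$
  \|\nabla\Phi\|_Q=\|v\|_Q,\qquad (\nabla v,\Phi)_Q=\|v\|_Q^2.
$$
For $l>k$ we have $\nabla v=(G-G_l)+\sum_{j=k}^{l-1}\delta_j$ in $Q$. Since
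$\bE_l(G-G_l)=0$ and $\bE_j\delta_j=0$, it follows that
$$
  \|v\|_Q^2=(G-G_l,\Phi-\bE_l\Phi)_Q
  +\sum_{j=k}^{l-1}(\delta_j,\Phi-\bE_j\Phi)_Q.
$$
By Poincar\'e's inequality, $\|\Phi-\bE_j\Phi\|_Q\lesssim2^{-j}\|v\|_Q$ for
$j\ge k$. In particular the first term vanishes as $l\to\infty$, and we obtain
\begin{equation}\label{eq:multiscale}
  4^k\|u-h_Q\|_Q^2\lesssim\Big(\sum_{j\ge k}2^{k-j}\|\delta_j\|_Q\Big)^2
  \le2\sum_{j\ge k}2^{k-j}\|\delta_j\|_Q^2.
\end{equation}
The sum of the right side over $Q\in\mD_k$ and $k\in\Z$ is
$4\sum_j\|\delta_j\|^2\lesssim\|\nabla u\|^2$.
\end{proof}

\section{Quadratic estimates and Hardy spaces}\label{sec:hardy}

We begin with the elementary properties of $T$. The compression
$B_\mH:=PB|_\mH$ is strictly accretive, hence invertible. We have $T=DB_\mH$,
and $D$ is self-adjoint and injective in $\mH$. So $T$ is closed, densely
defined and injective, and
\begin{equation}\label{eq:adjoint}
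  T^*=B_\mH^*D=B_\mH^*\,T_{B^*}\,(B_\mH^*)^{-1}.
\end{equation}
For $f\in\dom(T)$ the number $(Bf,DBf)$ is real, so that
$\kappa\|f\|^2\le\re(Bf,(I+itT)f)$ for $t\in\R$. Thus $I+itT$ is bounded below
by $\kappa/\Lambda$. The same holds for $B^*$, so by (\ref{eq:adjoint}) the
adjoint of $I+itT$ is injective. It follows that $I+itT$ is invertible, with
$\|(I+itT)^{-1}\|\le\Lambda/\kappa$. The operators $\Theta_t$,
$(I+t^2T^2)^{-1}$ and $tT\Theta_t$ are fixed linear combinations of $I$ and
$(I\pm itT)^{-1}$. Hence, for $t>0$,
\begin{equation}\label{eq:three}
  \|\Theta_tTf\|\lesssim t^{-1}\|f\|,\qquad
  \|\Theta_tf\|\lesssim\|f\|,\qquad
  \|\Theta_tf\|\lesssim t\|Tf\|,
\end{equation}
where $f\in\mH$ in the middle estimate and $f\in\dom(T)$ in the other two.

We also need Caccioppoli's inequality: if $h$ is a local solution in $\Omega$
and $\zeta\in C_0^\infty(\Omega)$ is real, then
\begin{equation}\label{eq:cacc}
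  \|\zeta Dh\|\lesssim\|\nabla\zeta\|_\infty\|h\|_\Omega.
\end{equation}
To see this, put $p:=D(\zeta h)\in\mH$ and $q:=\zeta'h$, so that
$\zeta Dh=p-q$. Then $0=(BDh,D(\zeta^2h))_\Omega=(B(p-q),p+q)$. This gives
$\kappa\|p\|^2\le2\Lambda\|p\|\|q\|+\Lambda\|q\|^2$, and so
$\|p\|\lesssim\|q\|$.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By density, Fatou's lemma and (\ref{eq:coercive}), we may assume that $f=Du$
with $u\in H^1$ and $\|\nabla u\|=\|f\|$. Take $h_Q$ from
Theorem~\ref{thm:approx} and put
$\beta_k^2:=4^k\sum_{Q\in\mQ_k}\|u-h_Q\|_Q^2$. As
$\sum_k\beta_k^2\lesssim\|f\|^2$, it suffices to show that
\begin{equation}\label{eq:onescale}
  \|\Theta_tf\|\lesssim\beta_k,\qquad 2^{-k-1}<t\le2^{-k}.
\end{equation}

Fix $k$ and a partition of unity $0\le\eta_Q\in C_0^\infty(Q)$, $Q\in\mQ_k$,
with $|\nabla\eta_Q|\lesssim2^k$ and $|\nabla^2\eta_Q|\lesssim4^k$. All sums
below run over $\mQ_k$ and have bounded overlap. By the product rule,
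\begin{equation}\label{eq:split}
  f=Dv-r+g,
\end{equation}
where
$$
  v:=\sum_Q\eta_Q(u-h_Q),\qquad r:=\sum_Q\eta_Q'(u-h_Q),\qquad
  g:=\sum_Q\eta_QDh_Q.
$$
Clearly $2^k\|v\|+\|r\|\lesssim\beta_k$. Also $g\in L_2$ by
Theorem~\ref{thm:approx}, and hence $v\in\dom(D)$. Since the $h_Q$ are local
solutions, $\sum_R\eta_R=1$ and $\sum_Q\eta_Q'=0$, we have
$$
  DBg=\sum_Q\eta_Q'BDh_Q=\sum_{Q,R}\eta_R\eta_Q'BD(h_Q-h_R).
$$
Apply (\ref{eq:cacc}) to the local solution $h_Q-h_R$ in $Q\cap R$, with
$\zeta=\eta_R\pd_i\eta_Q$ for $1\le i\le n$. Each cube meets boundedly many
others, so
$$
  \|DBg\|^2\lesssim16^k\sum_{Q,R}\|h_Q-h_R\|_{Q\cap R}^2\lesssim4^k\beta_k^2.
$$

The bounded operator $\tilde P:=B_\mH^{-1}PB:L_2\to\mH$ is the identity on
$\mH$, and $T\tilde Pg=DBg$. Applying it to (\ref{eq:split}), and noting that
$Dv=TB_\mH^{-1}Pv$, we get
$$
  f=T(B_\mH^{-1}Pv)-\tilde Pr+\tilde Pg.
$$
The three estimates (\ref{eq:three}), one for each term, now give
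$$
  \|\Theta_tf\|\lesssim t^{-1}\|v\|+\|r\|+t\|DBg\|\lesssim\beta_k,
$$
which is (\ref{eq:onescale}).
\end{proof}

By (\ref{eq:adjoint}), Theorem~\ref{thm:quadratic} for $B^*$ gives the same
quadratic estimate for $\Theta_t^*$. This allows us to use the following
general result of McIntosh~\cite{Mc}; see \cite{ADMc} for operators with
spectrum in a double sector.

\begin{thm}[McIntosh]\label{thm:mc}
Let $T$ be a closed, densely defined and injective operator in a Hilbert space
$\mH$, with $\sup_{t\in\R}\|(I+itT)^{-1}\|<\infty$. Suppose that
$\Theta_t=tT(I+t^2T^2)^{-1}$ satisfies
$\int_0^\infty(\|\Theta_tf\|^2+\|\Theta_t^*f\|^2)\,dt/t\le C\|f\|^2$ for all
$f\in\mH$. Then $T$ has a bounded holomorphic functional calculus on a double
sector around $\R$. In particular, the following hold.
\begin{itemize}
\item[{\rm (i)}] The characteristic functions of the right and left half planes
define bounded projections $E^+$ and $E^-$ which commute with $T$. They satisfy
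$E^++E^-=I$ and, with strong convergence,
\begin{equation}\label{eq:sgn}
  E^+-E^-=\lim_{\epsilon\to0}\frac{16}\pi
  \int_\epsilon^{1/\epsilon}\Theta_t^3\,\frac{dt}t.
\end{equation}
\item[{\rm (ii)}] In $E^\pm\mH$, the operator $\mp T$ generates a strongly
continuous, bounded holomorphic semigroup $e^{\mp tT}$, which tends strongly to
$0$ as $t\to\infty$.
\end{itemize}
\end{thm}

For $T=T_B$ we write $E_B^\pm$ for these projections, and call
$\mH_B^+:=E_B^+\mH$ the \emph{Hardy space}.

\begin{prop}\label{prop:hardy}
The projections $E_B^\pm$ depend continuously on $B\in\mA$ in operator norm.
Moreover, the $C^1$ solutions $f_t\in\dom(T)$ of $\pd_tf_t+Tf_t=0$ on $\R_+$
which converge as $t\to0$ and tend to $0$ as $t\to\infty$ are precisely the
functions $f_t=e^{-tT}f$ with $f\in\mH_B^+$. They satisfy $\pd_tf_t\to0$ as
$t\to\infty$.
\end{prop}

\begin{proof}
Let $B_z:=B+zZ$, where $\|Z\|_\infty=1$ and $z\in\C$, $|z|<\kappa/2$. The
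estimates above are uniform in $z$ and $Z$. With $C_z:=((B_z)_\mH)^{-1}$, the
resolvent $(I+itT_{B_z})^{-1}=C_z(C_z+itD)^{-1}$ is holomorphic in $z$. Hence so
are the truncated integrals in (\ref{eq:sgn}). They are uniformly bounded,
because
$$
  \int_0^\infty|(\Theta_t^3f,g)|\,\frac{dt}t
  \lesssim\int_0^\infty\|\Theta_tf\|\,\|\Theta_t^*g\|\,\frac{dt}t
  \lesssim\|f\|\|g\|.
$$
Applying Schwarz's lemma to them and letting $\epsilon\to0$, we find
$\|E_{B_z}^\pm-E_B^\pm\|\lesssim|z|$.

The functions $e^{-tT}f$, $f\in\mH_B^+$, have the stated properties by
Theorem~\ref{thm:mc}(ii); their derivatives are $O(1/t)$ by holomorphy.
Conversely, let $f_t$ be a solution with limits $f$ at $0$ and $0$ at $\infty$.
Differentiation shows that $e^{(s-t)T}E_B^-f_s$ is constant for $s>t$, and that
$e^{-(t-s)T}E_B^+f_s$ is constant for $0<s<t$. Comparing the limits at the
endpoints gives $E_B^-f_t=0$ and $E_B^+f_t=e^{-tT}E_B^+f$. Thus $f\in\mH_B^+$
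and $f_t=e^{-tT}f$.
\end{proof}

\section{Dirichlet, Neumann and regularity problems}\label{sec:bvp}

In this section we prove Theorem~\ref{thm:main}. Given $A\in\mA$, define matrix
functions by
$$
  \oA f:=\begin{bmatrix}(Af)_\no\\ f_\ta\end{bmatrix},\qquad
  \uA f:=\begin{bmatrix}f_\no\\ (Af)_\ta\end{bmatrix},\qquad
  B:=\uA\,\oA^{-1}.
$$
Taking $f_\ta=0$ in (\ref{eq:accr}) shows that $A_{\no\no}$, and therefore
$\oA$, is invertible in $L_\infty$. As $\oA$ preserves tangential parts, it maps
$\mH$ onto $\mH$. From $\re(B\oA f,\oA f)=\re(\uA f,\oA f)=\re(Af,f)$ we see
that $B\in\mA$. The map $A\mapsto B$ is continuous.

With each problem $X$ we associate a data space $\mK$ and a bounded operator
$R_A:\mH\to\mK$, which depends continuously on $A$:
\begin{align*}
  \text{Neu:}&\quad R_Af:=f_\no, & \mK&:=L_2(\R^n;\C^m),\\
  \text{Reg:}&\quad R_Af:=f_\ta, &
     \mK&:=\sett{g\in L_2(\R^n;\C^{nm})}{\curl g=0},\\
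  \text{Dir:}&\quad R_Af:=(Bf)_\no, & \mK&:=L_2(\R^n;\C^m).
\end{align*}

\begin{lem}\label{lem:reduction}
We have $A\in WP(X)$ if and only if $R_A:\mH_B^+\to\mK$ is invertible.
\end{lem}

\begin{proof}
Put $f_t:=\oA F_t$, so that $Bf_t=\uA F_t$. The last equation in
(\ref{eq:first}) says that $f_t\in\mH$, and the first two say that
$\pd_tf_t+DBf_t=0$, which for $F\in C^1(\R_+;L_2)$ forces $f_t\in\dom(T)$. By
Proposition~\ref{prop:hardy}, $F\mapsto f:=\oA F_{0+}$ is a bijection from the
solution fields onto $\mH_B^+$. Since $(AF_{0+})_\no=f_\no$ and
$(F_{0+})_\ta=f_\ta$, this settles Neu and Reg.

Since $(F_{0+})_\no=(Bf)_\no$, it remains to see that $F\mapsto U:=F_\no$ is a
bijection from solution fields onto Dirichlet solutions. Observe first that if
$\pd_tF=\nabla_{t,x}U$ and $F_t\to0$ at infinity, then (\ref{eq:weak}) reads
$((AF_t)_\ta,\nabla v)=(\pd_t(AF_t)_\no,v)$, which is the first equation in
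(\ref{eq:first}).

If $F$ is a solution field and $U=F_\no$, then $\nabla_{t,x}U=\pd_tF$ by the
second equation in (\ref{eq:first}). This tends to $0$ at infinity by
Proposition~\ref{prop:hardy}, the other limits required of $U$ follow from those
of $F$, and (\ref{eq:weak}) holds by the observation. Conversely, if $U$ is a
Dirichlet solution, then $F_t:=-\int_t^\infty\nabla_{s,x}U_s\,ds$ defines a
function in $C^1(\R_+;L_2)$ with the required limits. It satisfies $F_\no=U$,
$\pd_tF_\ta=\nabla F_\no$ and $\curl F_\ta=0$, so it is a solution field by the
observation. The two constructions are inverse to each other.
\end{proof}

\begin{lem}\label{lem:open}
The set $WP(X)$ is open. If $A\in\mA$ lies in its closure and
\begin{equation}\label{eq:apriori}
  \|R_Af\|\ge c\|f\|,\qquad f\in\mH_B^+,
\end{equation}
for some $c>0$, then $A\in WP(X)$.
\end{lem}

\begin{proof}
Fix $A\in\mA$. For $A'\in\mA$, with associated matrix $B'$, put
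$\Gamma:=E_{B'}^+E_B^++E_{B'}^-E_B^-$, as in \cite[Section I.4.6]{Kato}. Then
$\Gamma E_B^+=E_{B'}^+\Gamma$, and $\Gamma\to I$ as $A'\to A$ by
Proposition~\ref{prop:hardy}. So for $A'$ near $A$, $\Gamma$ maps $\mH_B^+$
isomorphically onto $\mH_{B'}^+$, and $A'\in WP(X)$ if and only if
$$
  K_{A'}:=R_{A'}\Gamma:\mH_B^+\longrightarrow\mK
$$
is invertible. These operators act between fixed spaces and converge in norm to
$K_A=R_A|_{\mH_B^+}$, which proves openness. For the second claim, choose
$A'\in WP(X)$ so near $A$ that also $\|K_{A'}-K_A\|<c/2$. Then
$\|K_{A'}^{-1}\|\le2/c$, and $K_A$ is invertible by a Neumann series.
\end{proof}

We turn to the three classes of coefficients. Block matrices, and $I$ in
particular, are treated directly. For the other two classes it is then enough to
prove (\ref{eq:apriori}). Indeed, the matrices $A_s:=(1-s)I+sA$, $0\le s\le1$,
stay in the class, so by Lemma~\ref{lem:open} the set of $s$ with
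$A_s\in WP(X)$ is open and closed in $[0,1]$, and it contains $0$.

We shall use the reflection $Nf:=[-f_\no,f_\ta]^t$, which preserves $\mH$ and
satisfies $ND=-DN$.

\subsection{Block matrices}

Here $B$ is block diagonal and commutes with $N$. Hence $NT=-TN$, and
(\ref{eq:sgn}) gives $NE_B^\pm=E_B^\mp N$. Let $N^\pm:=\frac12(I\pm N)$ be the
tangential and normal projections. For $f\in\mH_B^+$ and $g\in N^\pm\mH$,
$$
  2E_B^+N^\pm f=f\pm NE_B^-f=f,\qquad
  2N^\pm E_B^+g=E_B^+g\pm E_B^-Ng=g.
$$
Thus $N^\pm:\mH_B^+\to N^\pm\mH$ are invertible, which is well posedness of
(Reg-$A$) and (Neu-$A$). That of (Dir-$A$) follows, because
$(Bf)_\no=A_{\no\no}^{-1}f_\no$.

\subsection{Hermitean matrices}

If $A=A^*$, then for all $g\in L_2$ the number
$$
  (NB\oA g,\oA g)=(Ag,g)-2\re((Ag)_\no,g_\no)
$$
is real, so $NB$ is self-adjoint. Let $f\in\mH_B^+$ and $f_t:=e^{-tT}f$. Since
$N$ and $D$ are self-adjoint and anticommute,
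$$
  \pd_t(NBf_t,f_t)=-2\re(NBf_t,DBf_t)=0.
$$
Letting $t$ tend to $0$ and to $\infty$, we obtain the Rellich identity
$(NBf,f)=0$. Equivalently,
$$
  (Bf,f)=2((Bf)_\no,f_\no)=2((Bf)_\ta,f_\ta).
$$
By accretivity $\|f\|^2\lesssim\|f\|\,\|R_Af\|$ for each of the three problems,
which is (\ref{eq:apriori}).

\subsection{Constant matrices}

Let $J$ be the bounded Fourier multiplier $D(-\Delta)^{-1/2}$. It is
self-adjoint and off-diagonal in the normal/tangential splitting, $J^2=P$, and
$\|(Jg)_\ta\|=\|g_\no\|$ for $g\in L_2$. As $B$ is constant, $JB=JB_\mH$ is an
invertible Fourier multiplier in $\mH$, and $T=(-\Delta)^{1/2}JB$. Hence
$\dom(T)=H^1\cap\mH$, and $JB$ commutes with the resolvents of $T$. By
(\ref{eq:sgn}), it commutes with $E_B^+$.

Let $f\in\mH_B^+$, $f_t:=e^{-tT}f$ and $z_t:=(-\Delta)^{1/4}f_t\in\mH$. Then
$$
  \pd_t\Big((Jf_t,f_t)-\frac\kappa\Lambda\|f_t\|^2\Big)
  =-2\re(Bz_t,z_t)+\frac{2\kappa}\Lambda\re(JBz_t,z_t)\le0.
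$$
The differentiated quantity tends to $0$ at infinity, so it is non-negative.
Letting $t\to0$ gives
$$
  \frac\kappa\Lambda\|f\|^2\le(Jf,f)\le2\|f_\no\|\,\|f_\ta\|,
$$
which proves (\ref{eq:apriori}) for Neu and Reg. For Dir, apply the estimate for
Reg to $JBf\in\mH_B^+$:
$$
  \kappa\|f\|\le\|JBf\|\lesssim\|(JBf)_\ta\|=\|(Bf)_\no\|.
$$
Theorem~\ref{thm:main} is proved. \qed

\end{document}
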